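\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\mathcal L}
\newcommand{\cq}{\mathcal Q}
\newcommand{\msa}{\mathscr A}
\newcommand{\vr}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}

\begin{document}

\title{Generic solvability of the spinorial Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every closed spin manifold of dimension $m\ge6$ the spinorial Yamabe equation has a nontrivial solution for an open and dense set of metrics, in the $C^{2,\alpha}$ topology with $\alpha<1/(m-1)$. No product structure, symmetry, invertibility of the Dirac operator or strict Aubin-type inequality is assumed. Moreover, a generic metric of this regularity either satisfies the strict inequality or carries infinitely many solutions, with unbounded energies, concentrating on any prescribed finite set. These solutions consist of pairs of bubbles whose interaction balances the effect of the Weyl tensor.
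\end{abstract}

\tableofcontents

\section{Introduction and setting of the problem}

The Yamabe problem in dimension at least $6$ is solved, away from the locally conformally flat case, by Aubin's observation that the Weyl tensor lowers the energy of a concentrated bubble. The infimum of the Yamabe functional then lies strictly below its value on the sphere and is attained (see \cite{LP}).

Spin Geometry has a parallel question. Let $(M,g,\sigma)$ be a closed connected spin manifold of dimension $m$ with Dirac operator $D_g$, and put $p=\frac{2m}{m-1}$, $q=\frac{2m}{m+1}$. The infimum of the first positive Dirac eigenvalue over the metrics of unit volume in $[g]$ is
\begin{equation}\label{BHL}
\lm_{min}^+(M,[g],\sigma)=\inf\Big\{\frac{\|D_g\psi\|_q^2}{(D_g\psi,\psi)_2}:\ (D_g\psi,\psi)_2>0\Big\},
\end{equation}
where $(\cdot,\cdot)_2$ is the real $L^2$ product (see \cite{Am03,Am09}). After scaling, the critical points of this quotient solve the \emph{spinorial Yamabe equation}
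\begin{equation}\label{SY}
D_g\psi=|\psi|^{p-2}\psi .
\end{equation}
They are the critical points of
\[
\cl_g(\psi)=\frac12(D_g\psi,\psi)_2-\frac1p\int_M|\psi|^p\,d\mathrm{vol}_g .
\]
A nontrivial solution defines a generalized conformal metric $|\psi|^{4/(m-1)}g$ of volume $2m\cl_g(\psi)$ which carries an eigenspinor of constant length. Let $\omega_m$ be the volume of the unit sphere $S^m$. The ground states on $S^m$ have energy $E_m=\frac1{2m}(\frac m2)^m\omega_m$. One always has $\lm_{min}^+\le\frac m2\omega_m^{1/m}$ \cite{AGHM}, and Ammann \cite{Am09} proved that for a smooth metric the infimum is attained, so that \eqref{SY} has a nontrivial solution, whenever
\begin{equation}\label{strict}
\lm_{min}^+(M,[g],\sigma)<\frac m2\,\omega_m^{1/m}.
\end{equation}

Inequality \eqref{strict} has been verified for metrics with a flat region and a mass endomorphism having a positive eigenvalue \cite{AHM,ADHH}, and for special perturbations of the round sphere \cite{IX,ISX,WX}. It was claimed in \cite{SX21} for all metrics that are not locally conformally flat, $m\ge6$. Wei and Xu \cite{WX} have since pointed out a gap in that proof, and have shown that the Weyl tensor may \emph{raise} the energy of a bubble. Without \eqref{strict}, solutions have been obtained from additional structure. For instance, Sire and Xu \cite{SX20} treat products in which one factor has an eigenspinor of constant length, so that the equation becomes subcritical. To our knowledge, no published result gives solutions for a dense set of conformal classes in a topology that controls the curvature. The purpose of this paper is to prove such a result on every closed spin manifold of dimension at least $6$.

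Let us make this precise. The effect of the Weyl tensor on a bubble centered at $\xi\in M$ is described by a Hermitian endomorphism $\msa_\xi$ of the spinor space, defined in \eqref{defA}. It is quadratic in the Weyl tensor at $\xi$, and it also appears in \cite{WX}. If $\msa_\xi$ has a negative eigenvalue, Aubin's argument goes through. The difficulty is the open set of metrics for which $\msa_\xi$ is positive definite: a single bubble then lowers its energy by shrinking. Our strategy is the following.
\begin{itemize}
\item We place two bubbles of size $\vr$ at distance $\vr^{(m-5)/(m-1)}$. At this distance their interaction has the same order $\vr^4$ as the Weyl term and, for suitable spinors, the opposite sign. This balances the scales.
\item The attraction between the centers, measured in units of $\vr$, is much smaller than $\vr^4$. We compensate it by slightly decreasing the Weyl tensor in two small balls.
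\item We obtain a critical point by a min-max argument in which harmonic spinors are extra variables to be maximized, and which survives small changes of the metric.
\end{itemize}

We now state the main results. Throughout the paper,
\[
m\ge6,\qquad 0\le\alpha<\frac1{m-1}.
\]

\begin{Thm}\label{main1}
On every closed spin manifold of dimension $m\geq6$, the smooth metrics for which \eqref{SY} has a nontrivial solution contain a set which is $C^1$-open and $C^{2,\alpha}$-dense in the space of smooth metrics.
\end{Thm}

Let $\mathscr M$ be the closure of the smooth metrics in the space of $C^{2,\alpha}$ metrics; it is a Baire space. For $g\in\mathscr M$ we define $\lm_{min}^+$ by \eqref{BHL}, and solutions are understood in $W^{1,q}$. We say that solutions $\psi_n$ \emph{concentrate on} a set $\{\xi_1,\dots,\xi_k\}$ of $k\geq1$ points if $\cl_g(\psi_n)$ decreases strictly to $2kE_m$ and
\begin{equation}\label{conc}
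|\psi_n|^p\,d\mathrm{vol}_g\rightharpoonup 4mE_m\sum_{j=1}^k\delta_{\xi_j}.
\end{equation}

\begin{Thm}\label{main2}
Every metric $g$ in a residual subset of $\mathscr M$ has the following properties.
\begin{itemize}
\item[$(1)$] If $\msa_\xi>0$ at each point of a nonempty finite set, then a sequence of solutions of \eqref{SY} concentrates on that set.
\item[$(2)$] Either \eqref{strict} holds, or every nonempty finite subset of $M$ is the concentration set of a sequence of solutions.
\end{itemize}
\end{Thm}

In the second alternative of $(2)$, the class $[g]$ thus contains infinitely many generalized spinorial Yamabe metrics, distinguished by their volumes, and these volumes are unbounded. The same holds for a generic metric in the open set where $\msa_\xi>0$ for some $\xi$. By Lemma \ref{det}, this open set is nonempty on every $M$. Both theorems follow from a local construction.

\begin{Thm}\label{main3}
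Let $g$ be smooth and let $\xi_1,\dots,\xi_k$ be distinct points with $\msa_{\xi_j}>0$. There are $\mu_*>0$, smooth metrics $g_\vr\to g$ in $C^{2,\alpha}$ as $\vr\to0$, and $C^1$-neighborhoods $\mathcal O_\vr$ of $g_\vr$, such that every $g'\in\mathcal O_\vr\cap\mathscr M$ admits a solution $\psi$ of \eqref{SY} with
\[
\cl_{g'}(\psi)=2kE_m+(\mu_*+o(1))\vr^4 .
\]
These solutions satisfy \eqref{conc} as $\vr\to0$, uniformly in $g'$. The metric $g_\vr$ equals $g$ outside $2k$ balls of radius $O(\vr)$.
\end{Thm}

These results do not settle the existence problem for \emph{every} conformal class. They also do not give density in the $C^\infty$ topology, and they say nothing in dimensions $3$, $4$ and $5$. For smooth metrics our solutions are $C^1$, and smooth away from their zeros \cite{Is11}; we do not exclude zeros.

Several ideas used below have earlier sources. The use of interaction to overcome an unfavorable self-energy goes back to Bahri and Coron \cite{BC}. Clusters of bubbles governed by the Weyl tensor occur for perturbed scalar equations in \cite{PV}. Localized perturbations of the round metric were used in \cite{AM} and, for spinors, in \cite{IX,ISX,WX}. The closest statement to Theorem \ref{main2} that we know is due to Xu \cite{Xu}. It gives infinitely many solutions of $D\psi=H|\psi|^{p-2}\psi$ on the round sphere for a $C^1$-generic positive function $H$.

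\section{The setting}

\subsection{The Dirac operator}

We use the Clifford relation $e_i e_j+e_j e_i=-2\delta_{ij}$. Clifford multiplication by vectors is skew-Hermitian. If $\tilde g=e^{2v}g$, the map $\psi\mapsto e^{-(m-1)v/2}\psi$ preserves equation \eqref{SY}, the functional $\cl$, and the norms $\|\psi\|_p$ and $\|D\psi\|_q$ (see \cite{Hit}). It therefore suffices to compare metrics with the same volume form. If $g'$ is such a metric close to $g$, we identify the spinor bundles as in \cite{BG}. Then $D_{g'}$ is symmetric for the product $(\cdot,\cdot)_2$ of $g$, and
\begin{equation}\label{compare}
|(D_{g'}-D_g)\psi|\le C\big(|g'-g|\,|\nabla\psi|+|\nabla(g'-g)|\,|\psi|\big).
\end{equation}

On an open subset of $\R^m$, consider the metric $e^h$, where $h$ is a bounded field of trace-free symmetric matrices. Put $B=e^{-h/2}$. In the orthonormal frame $\sum_jB_{ij}\pa_j$, Koszul's formula gives
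\begin{equation}\label{Dh}
D_h=\sum_{i,j}B_{ij}\,e_i\,\pa_j+\frac12\sum_{i,j}(\pa_jB_{ij})\,e_i+\Theta(h),
\end{equation}
\[
\Theta(h)=\frac14{\sum_{i,j,l}}'\sum_aB_{ia}\big((\pa_aB)B^{-1}\big)_{jl}\,e_ie_je_l .
\]
The prime restricts the sum to distinct indices. We have $(\pa B)B^{-1}=-\frac12\pa h+\frac18[h,\pa h]+O(|h|^2|\pa h|)$, and the first term is symmetric. Hence
\begin{equation}\label{Theta}
\Theta(h)=\Theta_2(h)+O(|h|^2|\pa h|),\qquad
\Theta_2(h)=\frac1{32}{\sum_{i,j,l}}'[h,\pa_ih]_{jl}\,e_ie_je_l .
\end{equation}
Also $\tr B=m+\frac18|h|^2+O(|h|^3)$.

\subsection{Functional framework}

We work in the real Banach space $X=W^{1,q}(M,\mathbb S(M))\subset L^p$, with norm $\|\cdot\|$. Write $N(a)=|a|^{p-2}a$. Since $2<p<3$, we have
\begin{equation}\label{holder}
|N'(a+b)-N'(a)|\le C|b|^{p-2}.
\end{equation}
Thus $N:L^p\to L^q$ is $C^1$, and $\cl_g\in C^2(X)$ has bounded second derivative on bounded sets.

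Let $T(a,b)=N(a+b)-N(a)-N'(a)b$. For finitely many spinors $a_i$ put $\Pi=\max_{i\ne l}|a_i||a_l|$. Then
\begin{align}
&\Big|N\Big(\sum a_i\Big)-\sum N(a_i)\Big|\le C\,\Pi^{\frac{p-1}2},\label{P1}\\
&\Big|\frac1p\Big|\sum a_i\Big|^p-\frac1p\sum|a_i|^p-\sum_{i\ne l}\real(N(a_l),a_i)\Big|\le C\,\Pi^{\frac p2},\label{P2}\\
&|a_1|\,\Big|T\Big(a_1,\sum_{l>1}a_l\Big)-\sum_{l>1}N(a_l)\Big|\le C\,\Pi^{\frac p2},\label{P3}\\
&|a|\,|N'(a+b)-N'(a)|\le C\min\{|a|^{p-2}|b|,\ |a||b|^{p-2}\}.\label{P4}
\end{align}
Each inequality follows from homogeneity when the two largest spinors have comparable length, and from Taylor's formula at the largest one otherwise.

\section{Solutions in Euclidean spaces: the bubbles}

Let $\phi(x)=m^{\frac{m-1}2}(1+|x|^2)^{-\frac m2}$. For $\lm>0$ and a unit spinor $\ga$, the bubble
\[
U_{\lm,\ga}(x)=\lm^{-\frac{m-1}2}\phi(x/\lm)\Big(1-\frac x\lm\Big)\cdot\ga
\]
solves \eqref{SY} on $\R^m$ and has energy $E_m$. Writing $U=U_{\lm,\ga}$, direct computation gives
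\begin{equation}\label{Ubasic}
|U|=\Big(\frac{m\lm}{\lm^2+|x|^2}\Big)^{\frac{m-1}2},\qquad
\int_{\R^m}N(U)\,dx=(m\lm)^{\frac{m-1}2}\omega_{m-1}\,\ga ,
\end{equation}
\begin{equation}\label{dU}
\pa_jU=-\frac{m\,x_j}{\lm^2+|x|^2}\,U-\lm^{-\frac{m+1}2}\phi(x/\lm)\,e_j\cdot\ga .
\end{equation}
Moreover $|\lm\pa_\lm U|\le C|U|$, and the gradients of $U$ and $\lm\pa_\lm U$ are bounded by $C|U|/(\lm+|x|)$.

We use the following result of Isobe \cite[Proposition 5.1]{Is13}; see also \cite[Section 3]{Xu}.

\begin{Prop}\label{nondeg}
The solutions $w\in\dot H^{1/2}(\R^m)$ of $Dw=N'(U)w$ form the real vector space with basis the derivatives of $U_{\lm,\ga}(\cdot-x_0)$ at $x_0=0$ with respect to $\lm$, $x_0$ and the unit spinor $\ga$.
\end{Prop}

This applies to distributional solutions $w\in L^p$, since for these $Dw\in L^q$ and hence $w\in\dot H^{1/2}$.

Fix a smooth radial cut-off $\chi$ which equals $1$ near $0$ and is supported in a small ball. By \eqref{dU}, the symmetric part of $\real(e_i\cdot\pa_jU,U)$ is $\lm^{-m}\phi^2(x/\lm)\delta_{ij}$. Also $\real(Y\cdot U,U)=0$ for every vector $Y$. Hence \eqref{Dh} yields
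\begin{equation}\label{Q}
\begin{aligned}
\cl_{e^h}(\chi U)&=\cl_{\R^m}(\chi U)+\cq_{\lm,\ga}(h),\qquad \cl_{\R^m}(\chi U)=E_m+O(\lm^m),\\
\cq_{\lm,\ga}(h)&=\frac12\int\chi^2\Big[\lm^{-m}\phi^2(x/\lm)(\tr B-m)+(\Theta(h)U,U)\Big]dx .
\end{aligned}
\end{equation}
Notice that $\cq$ has no term linear in $h$.

For an algebraic Weyl tensor $W$, let $H=H_W$ be the matrix $H_{ij}(x)=-\frac13\sum W_{iajb}x_ax_b$. It satisfies
\begin{equation}\label{Hid}
Hx=0,\qquad\tr H=0,\qquad\sum_j\pa_jH_{ij}=0 .
\end{equation}
We define the Hermitian endomorphism
\begin{equation}\label{defA}
\msa_W=\int_{\R^m}\phi^2\Big(\frac1{16}|H_W|^2+x\wedge\Theta_2(H_W)\Big)dx ,
\end{equation}
and write $\msa_\xi$ when $W$ is the Weyl tensor of $g$ at $\xi$.

If $\vartheta$ is a radial function, then $\Theta_2(\vartheta H)=\vartheta^2\Theta_2(H)$, because $[H,H]=0$. The three-form $\Theta_2(H)$ is odd in $x$, so only the cross term of $(1-x/\lm)\cdot\ga$ contributes to its integral. Therefore the part of $\cq_{\lm,\ga}(\vartheta H)$ which is quadratic in $\vartheta H$ equals
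\begin{equation}\label{radial}
\lm^4(\msa_W\ga,\ga)\,\frac{\int(\chi\vartheta)^2(\lm x)\,\phi^2|x|^4dx}{\int\phi^2|x|^4dx}.
\end{equation}

\begin{Lem}\label{det}
There is a Weyl tensor $W_0$ such that $\msa_{W_0}$ is a positive multiple of the identity. For each $\xi\in M$, the smooth metrics with $\det\msa_\xi\ne0$ are $C^\infty$-dense.
\end{Lem}
\begin{proof}
Let $W_0\neq0$ be the Weyl tensor of $S^2\times\R^{m-2}$. It is invariant under all coordinate reflections. The four-form in \eqref{defA} depends $O(m)$-equivariantly on $W$. For $W=W_0$ it is thus invariant under these reflections, and so it vanishes.

Adding $t\chi H_{W_0}$ to $g$ in normal coordinates at $\xi$ changes the Weyl tensor there from $W$ to $W+tW_0$. The polynomial $t\mapsto\det\msa_{W+tW_0}$ has leading coefficient $\det\msa_{W_0}\ne0$, so it does not vanish for small $t\ne0$.
\end{proof}

Next we transplant the bubbles to $M$. Let $g$ be smooth and fix a spin frame near a given point. For $y$ near that point, let $f_y$ be a function, depending smoothly on $y$, which vanishes to first order at $y$ and whose Hessian at $y$ is the Schouten tensor. The Ricci tensor of $e^{2f_y}g$ vanishes at $y$. Its normal coordinates $\Phi_y$ at $y$, taken with respect to the chosen frame, depend smoothly on $y$ and satisfy
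\begin{equation}\label{chart}
\Phi_y^*g=e^{2v_y}e^{h_y},\qquad \tr h_y=0,\qquad v_y=O(|x|^2),\qquad h_y=H_{W(y)}+O(|x|^3).
\end{equation}
Let $U_{y,\lm,\ga}\in X$ be the spinor with components $e^{-(m-1)v_y/2}\chi U_{\lm,\ga}$ in the frame associated with \eqref{Dh}, and set $r=\mathrm{dist}(\cdot,y)$.

\begin{Lem}\label{single}
The error $R=D_gU_{y,\lm,\ga}-N(U_{y,\lm,\ga})$ satisfies
\[
|R|+|\lm\pa_\lm R|\le Cr^2\Big(\frac\lm{\lm^2+r^2}\Big)^{\frac{m-1}2},
\]
and the right-hand side is $O(\lm^{5/2})$ in $L^q$. Furthermore,
\[
\cl_g(U_{y,\lm,\ga})=E_m+\lm^4(\msa_y\ga,\ga)+O(\lm^5|\log\lm|),
\]
and this expansion may be differentiated with $\lm\pa_\lm$.
\end{Lem}
\begin{proof}
By \eqref{dU} and \eqref{Hid}, the part of $D_HU_{\lm,\ga}$ which is linear in $H$ vanishes identically. The remaining terms of $D_{h_y}-D_0$ have first order coefficients $O(r^3)$ and zero order coefficients $O(r^2)$. The cut-off acts only where $r$ is bounded below. This gives the pointwise bound. As $m\ge6$, its right-hand side is at most $C\lm^{5/2}r^{-m/2}$, and $r^{-m/2}\in L^q$.

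For the energy, insert $\tr B-m=\frac18|H|^2+O(r^5)$ and $\Theta(h_y)=\Theta_2(H)+O(r^4)$ into \eqref{Q}, and use \eqref{radial} with $\vartheta=1$. The remainders are bounded by
\[
C\lm^m+C\lm^5\int_0^{1/\lm}(1+t)^{5-m}dt\le C\lm^5|\log\lm| .
\]
Applying $\lm\pa_\lm$ to the integrands preserves all these bounds.
\end{proof}

\begin{Cor}\label{negative}
If $g$ is smooth and some $\msa_\xi$ has a negative eigenvalue, then \eqref{strict} holds.
\end{Cor}
\begin{proof}
Take $\ga$ with $(\msa_\xi\ga,\ga)<0$ and let $\psi=U_{\xi,\lm,\ga}$. Then $I:=\|\psi\|_p^p=2mE_m+O(\lm^m)$, and $e:=(R,\psi)_2=2\lm^4(\msa_\xi\ga,\ga)+o(\lm^4)$. We apply the inequality $|a+b|^q\le|a|^q+q|a|^{q-2}\real(a,b)+C|b|^q$ with $a=N(\psi)$ and $b=R$. Since $5q/2>4$, this gives $\|D_g\psi\|_q^q\le I+qe+o(\lm^4)$. As $(D_g\psi,\psi)_2=I+e$, the quotient in \eqref{BHL} is at most $I^{1/m}(1+e/I+o(\lm^4))$. For small $\lm$ this is less than $(2mE_m)^{1/m}=\frac m2\omega_m^{1/m}$.
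\end{proof}

\section{Bubbling analysis}

In this section $g$ and $\xi_1,\dots,\xi_k$ are as in Theorem \ref{main3}.

\subsection{The perturbed metric and the test spinors}

Let $\beta=\frac1{m-1}$ and fix $\alpha'\in(\alpha,\beta)$. For small $\vr$ put
\[
d=\vr^{\frac{m-5}{m-1}},\qquad\eta=\vr^{\alpha'},\qquad\rho=\vr^{\frac{4+\beta}p},\qquad\varsigma=\eta\vr^2+\rho^{p-1}.
\]
Thus $(\vr/d)^{m-1}=\vr^4$ and $d\le\vr^\beta$. For $m\ge6$ we have $(4+\beta)/q\le\frac{49}{20}$ and $(4+\beta)/p<2$. Consequently
\begin{equation}\label{orders}
\vr^{\frac{m-1}2}\le\vr^{\frac52}=o(\rho^{p-1}),\qquad\varsigma=o(\rho),\qquad\rho^p+\varsigma^2=o(\eta\vr^4).
\end{equation}

Define $2k$ sites by $o_{2j}=\xi_j$ and $o_{2j-1}=\Phi_{\xi_j}(d\,e_1)$. Fix a smooth function $\theta\ge0$ on $[0,\infty)$ which equals $1$ near $0$ and is supported in $[0,1]$. We obtain $g_\vr$ from $g$ by replacing, in the chart $\Phi_{o_i}$ and for each $i$,
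\[
h_{o_i}\quad\text{by}\quad h_{o_i}-\eta\,\theta(|x|/\vr)\,H_{W(o_i)} .
\]
Then $g_\vr$ has the same volume form as $g$. The support $S$ of $g_\vr-g$ lies in $2k$ balls of radius $O(\vr)$, and $|\nabla^l(g_\vr-g)|\le C\eta\vr^{2-l}$ for $l\le3$. In particular
\[
\|g_\vr-g\|_{C^{2,\alpha}}\le C\vr^{\alpha'-\alpha}\to0 .
\]
From now on $D=D_{g_\vr}$ and $\cl=\cl_{g_\vr}$. We keep the charts $\Phi_y$ of $g$. In these charts $g_\vr=e^{2v_y}e^{h_y+\ell_y}$, where $\ell_y$ is trace-free, supported in $S$, and satisfies $|\ell_y|\le C\eta\vr^2$ and $|\pa \ell_y|\le C\eta\vr$. Bubbles are transplanted as before, now using the frame of $h_y+\ell_y$.

The leading energy of a pair of bubbles will be given by the following function. For $s>0$ and $\nu=(\tau,\ga,\ga')$, with $\tau>0$ and unit spinors $\ga,\ga'$, let
\begin{gather*}
f_j(s,\nu)=s^4\mathfrak a_j(\nu)-s^{m-1}\mathfrak b(\nu),\\
\mathfrak a_j=\tau^4(\msa_{\xi_j}\ga,\ga)+\tau^{-4}(\msa_{\xi_j}\ga',\ga'),\qquad
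\mathfrak b=m^{m-1}\omega_{m-1}\real(e_1\cdot\ga,\ga').
\end{gather*}
Where $\mathfrak b>0$, the function $f_j(\cdot,\nu)$ has exactly one critical point $s_j^*(\nu)$. It is a nondegenerate maximum, with value
\[
\mu_j(\nu)=c_m\,\mathfrak a_j^{\frac{m-1}{m-5}}\,\mathfrak b^{-\frac4{m-5}},\qquad c_m>0 .
\]
Since $\msa_{\xi_j}>0$, the function $\mu_j$ is proper on $\{\mathfrak b>0\}$ and has a positive minimum $\mu_j^*$. Put
\[
Y_j=\{\mu_j\le2\mu_j^*\},\qquad \mu_*=\sum_j\mu_j^* ,
\]
and choose $0<s_-<s_+$ such that $s_-<s_j^*<s_+$ on every $Y_j$.

Let $K=\ker D_g$, with its $L^2$ norm. For a constant $\Lambda$ to be fixed in Lemma \ref{well}, our parameters are
\[
(s_1,\dots,s_k,\ka)\in P=[s_-,s_+]^k\times\{\ka\in K:|\ka|\le\rho\},
\]
\[
(\nu_1,\dots,\nu_k,\zeta_1,\dots,\zeta_{2k})\in Y=\prod_jY_j\times\{\zeta\in\R^m:|\zeta|\le\Lambda\}^{2k}.
\]
If $K=0$, the variable $\ka$ is omitted. Write $\nu_j=(\tau_j,\ga_{2j-1},\ga_{2j})$ and set
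\[
t_{2j-1}=s_j\tau_j,\qquad t_{2j}=s_j/\tau_j,\qquad\lm_i=\vr t_i,\qquad y_i=\Phi_{o_i}(\vr\zeta_i).
\]
For $z\in P\times Y$ the test spinor is
\[
\Psi_z=\sum_{i=1}^{2k}U_i+\ka,\qquad U_i=U_{y_i,\lm_i,\ga_i}.
\]
All estimates below are uniform in $z$, and remain valid on a slightly larger parameter set.

\begin{Lem}\label{well}
Let $G_i=(\eta\vr^4)^{-1}\big(\cq_{\lm_i,\ga_i}(h_{y_i}+\ell_{y_i})-\cq_{\lm_i,\ga_i}(h_{y_i})\big)$. It depends only on $(t_i,\ga_i,\zeta_i)$. There are $c_0>0$ and $\Lambda$ such that, for small $\vr$,
\[
|G_i|+|\pa_{t_i}G_i|\le C,\qquad G_i\le-2c_0\ \text{ if }\zeta_i=0,\qquad|G_i|\le c_0\ \text{ if }|\zeta_i|=\Lambda .
\]
\end{Lem}
\begin{proof}
Put $r_i=\mathrm{dist}(\cdot,y_i)$ and $u_i=\big(\vr/(\vr^2+r_i^2)\big)^{\frac{m-1}2}$. We have $|h_{y_i}|\le Cr_i^2$ and $|\pa h_{y_i}|\le Cr_i$, and $\cq$ has no linear term. So the difference of the integrands in \eqref{Q}, and its derivative in $t_i$, are bounded by $C\eta\vr(\vr+r_i)^2u_i^2\,1_S$.

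A ball of $S$ at distance $L\vr$ from $y_i$ therefore contributes at most $C(1+L)^{4-2m}$ to $|G_i|+|\pa_{t_i}G_i|$, with $C$ independent of $\Lambda$. In particular, the balls around the sites other than $o_i$ contribute $o(1)$.

If $\zeta_i=0$, then near $o_i$ we have $h_{y_i}+\ell_{y_i}=(1-\eta\theta(|x|/\vr))H_{W(o_i)}+O(|x|^3)$, and the remainder does not depend on $\eta$. By \eqref{radial}, with $\xi_j$ the point next to $o_i$,
\[
G_i=-2t_i^4(\msa_{\xi_j}\ga_i,\ga_i)\,\frac{\int\theta(t_i|x|)\,\phi^2|x|^4dx}{\int\phi^2|x|^4dx}+o(1).
\]
The $t_i$ range over a compact subset of $(0,\infty)$, so this determines $c_0$. We then choose $\Lambda$ large.
\end{proof}

We keep the notation $r_i$, $u_i$ and introduce
\[
Z_i=\lm_i\pa_{\lm_i}U_i,\qquad R_i=DU_i-N(U_i),\qquad \dot R_i=DZ_i-N'(U_i)Z_i .
\]
Then $|Z_i|\le C|U_i|\le Cu_i$. Lemma \ref{single}, \eqref{Dh} and \eqref{compare} give
\begin{equation}\label{errors}
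|R_i|+|\dot R_i|\le C(r_i^2+\eta\vr1_S)\,u_i,\qquad
\|R_i\|_q+\|\dot R_i\|_q\le C\varsigma,\qquad
\|D\ka\|_q\le C\rho\,\vr^{\frac{m+3}2}.
\end{equation}
The centers are at mutual distance at least $d/2$. Integration in polar coordinates gives, for $i\ne l$,
\begin{equation}\label{integrals}
\begin{gathered}
\int_M(u_i+u_i^{p-1})\le C\vr^{\frac{m-1}2},\qquad
\int_M(\rho u_i)^{\frac p2}\le C\rho^{\frac p2}\vr^{\frac m2}|\log\vr|\le C\rho^p,\\
\int_M(u_iu_l)^{\frac p2}\le C(\vr/d)^m|\log\vr|\le C\rho^p,\\
\int_M(r_i^2+\eta\vr1_S)\,u_iu_l\le C\vr^{m-1}d^{4-m}+C\vr^6\le C\rho^p .
\end{gathered}
\end{equation}
Since $(p-1)q=p$, combining these with \eqref{P1} yields
\begin{equation}\label{residual}
\|D\Psi_z-N(\Psi_z)\|_q\le C\varsigma .
\end{equation}

\begin{Lem}\label{interaction}
If $\{i,l\}=\{2j-1,2j\}$, then
\begin{align*}
(N(U_l),U_i)_2&=\vr^4s_j^{m-1}\mathfrak b(\nu_j)+O(\rho^p),\\
(N(U_l),Z_i)_2&=\tfrac{m-1}2\,\vr^4s_j^{m-1}\mathfrak b(\nu_j)+O(\rho^p).
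\end{align*}
For all other $i\ne l$, both quantities are $O(\rho^p)$.
\end{Lem}
\begin{proof}
Take $i=2j-1$ and $l=2j$. On a ball of radius $O(d)$ around $\xi_j$, the differentials of the charts and the frames at $y_i$ and $y_l$ agree up to $O(d)$. Thus on $\{r_l\le d/2\}$, in the frame at $y_l$,
\[
U_i=(m\lm_i)^{\frac{m-1}2}d^{1-m}\Big(e_1\cdot\ga_i+O\Big(d+\frac{\vr+r_l}d\Big)\Big).
\]
The same formula holds for $Z_i$ with the extra factor $\frac{m-1}2$. We integrate against $N(U_l)$, using \eqref{Ubasic} and
\[
\int_M(\vr+r_l)\,u_l^{p-1}\le C\vr^{\frac{m+1}2}|\log\vr|,\qquad
\int_{r_l>d/2}u_l^{p-1}u_i\le C(\vr/d)^m .
\]
This gives the stated main terms, with error $O\big(\vr^4(d+\vr^{4\beta}|\log\vr|)\big)=O(\rho^p)$.

Exchanging $i$ and $l$ replaces $e_1$ by $-e_1$, and $\real(-e_1\cdot\ga_l,\ga_i)=\real(e_1\cdot\ga_i,\ga_l)$. If $i$ and $l$ belong to different pairs, the centers stay a fixed distance apart, and $\int u_l^{p-1}u_i\le C\vr^{m-1}\le C\rho^p$.
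\end{proof}

\subsection{Reduction to finite dimensions}

Use local coordinates $z_a$ consisting of the $\log t_i$, the $\zeta_i$, coordinates for the $\ga_i$ from a fixed finite atlas, and linear coordinates on $K$. Define
\[
\Xi_a=u_i^{p-2}\,\pa_a\Psi_z\ \text{ if $z_a$ belongs to the $i$-th bubble},\qquad
\Xi_a=\pa_a\Psi_z\ \text{ if $z_a$ belongs to $K$}.
\]
The span of the $\Xi_a$ does not depend on the coordinates. The $\Xi_a$ and their first derivatives in $z$ are bounded in $L^q$.

By rescaling at $y_i$ we mean the map $w\mapsto\vr^{\frac{m-1}2}w(\Phi_{y_i}(\vr x))$. After rescaling, the derivatives $\pa_a\Psi_z$ belonging to the $i$-th bubble converge in $L^p(\R^m)$, along subsequences, to a basis of the space in Proposition \ref{nondeg}. The matrix $(\Xi_a,\pa_b\Psi_z)_2$ is therefore asymptotically block diagonal with positive definite blocks, and it has a uniformly bounded inverse.

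\begin{Prop}\label{reduction}
For small $\vr$ there are $C^1$ maps $z\mapsto w_z\in X$ and $z\mapsto c(z)$ such that $\|w_z\|+|c(z)|\le C\varsigma$ and
\begin{equation}\label{projected}
D(\Psi_z+w_z)-N(\Psi_z+w_z)=\sum_ac_a\Xi_a,\qquad(\Xi_a,w_z)_2=0\ \text{ for all }a.
\end{equation}
If $z$ is a critical point of $F(z)=\cl(\Psi_z+w_z)$, then $\Psi_z+w_z$ solves \eqref{SY}.
\end{Prop}
\begin{proof}
Consider the operator
\[
(w,c)\longmapsto\Big(Dw-N'(\Psi_z)w-\sum_a c_a\Xi_a,\ \big((\Xi_a,w)_2\big)_a\Big),
\]
whose first component takes values in $L^q$. It is Fredholm of index $0$. We claim that it is uniformly bounded below. If not, there is a sequence with $\vr\to0$ and $\|w\|+|c|=1$ whose images tend to $0$. We pass to subsequences freely.

Rescale at $y_i$. The rescaled $w$ converge, weakly in $W^{1,q}_{loc}$ and strongly in $L^q_{loc}$, to some $\tilde w\in L^p(\R^m)$. For a bubble $U$, this limit satisfies
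\[
D\tilde w-N'(U)\tilde w=(1+|x|^2)^{-1}\tilde Z,
\]
where $\tilde Z$ lies in the space of Proposition \ref{nondeg} and has as coefficients the limits of the $c_a$ belonging to the $i$-th bubble. Moreover, $\tilde w$ is orthogonal to that space with respect to the weight $(1+|x|^2)^{-1}$. Pairing the equation with $\tilde Z$ gives $\tilde Z=0$, and then Proposition \ref{nondeg} gives $\tilde w=0$.

The weight $(1+|x|^2)^{-1}$ is in $L^m(\R^m)$, and $\frac1q=\frac1m+\frac1p$. Hence $\|u_i^{p-2}w\|_q\to0$ for each $i$, and so $N'(\Psi_z)w\to0$ in $L^q$. By \eqref{compare}, $D_gw-\sum c_a\Xi_a\to0$ in $L^q$, where the sum is now over the coordinates of $K$ only. The range of $D_g$ is orthogonal to $K$, so these $c_a$ also tend to $0$. Thus $D_gw\to0$, and the projection of $w$ onto $K$ tends to $0$. The elliptic estimate for $D_g$ gives $\|w\|\to0$, a contradiction.

The operator is therefore uniformly invertible. By \eqref{holder} and \eqref{residual}, the contraction principle gives a unique solution of \eqref{projected} in a ball of radius $C\varsigma$. It is $C^1$ in $z$ by the implicit function theorem. Differentiating the constraints, we find
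\begin{equation}\label{dF}
\pa_bF=\cl'(\Psi_z+w_z)[\pa_b\Psi_z]-\sum_ac_a(\pa_b\Xi_a,w_z)_2
=\sum_ac_a\big[(\Xi_a,\pa_b\Psi_z)_2+O(\varsigma)\big].
\end{equation}
Hence $\nabla F(z)=0$ forces $c(z)=0$.
\end{proof}

\subsection{The reduced energy}

\begin{Prop}\label{expansion}
As $\vr\to0$,
\begin{align}
F&=2kE_m+\vr^4\Big(\sum_jf_j(s_j,\nu_j)+\eta\sum_iG_i+o(\eta)\Big),\label{F0}\\
\pa_{s_j}F&=\vr^4\big(\pa_sf_j(s_j,\nu_j)+O(\eta)\big),\label{F1}\\
\ka\cdot\pa_\ka F&=-\|\ka\|_p^p+o(\rho^p).\label{F2}
\end{align}
\end{Prop}
\begin{proof}
Write $w=w_z$. By \eqref{residual} and Taylor's formula, $F=\cl(\Psi_z)+O(\varsigma^2)$. By \eqref{orders}, \eqref{errors} and \eqref{integrals},
\[
\Big|\cl(\Psi_z)-\cl\Big(\sum U_i\Big)\Big|\le C\|D\ka\|_q+C\rho\sum_i\int_Mu_i^{p-1}+C\rho^p\le C\rho^p .
\]
Inequality \eqref{P2} gives
\[
\cl\Big(\sum U_i\Big)=\sum_i\cl(U_i)+\sum_{i<l}\big[(R_i,U_l)_2-(N(U_l),U_i)_2\big]+O(\rho^p),
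\]
and $(R_i,U_l)_2=O(\rho^p)$ by \eqref{errors} and \eqref{integrals}. For $i\in\{2j-1,2j\}$ we have $\msa_{y_i}=\msa_{\xi_j}+O(d)$. Hence \eqref{Q} and Lemma \ref{single} give
\begin{equation}\label{LUi}
\cl(U_i)=E_m+\vr^4\big(t_i^4(\msa_{\xi_j}\ga_i,\ga_i)+\eta G_i\big)+O(\rho^p),
\end{equation}
together with the corresponding formula for the derivative in $t_i$. Now \eqref{F0} follows from Lemma \ref{interaction} and \eqref{orders}.

We turn to \eqref{F1}. By \eqref{dF},
\[
s_j\pa_{s_j}F=\cl'(\Psi_z+w)[Z_{2j-1}+Z_{2j}]+O(\varsigma^2).
\]
Fix $i$, and put $V=\sum_{l\ne i}U_l$ and $w'=\ka+w$. Then
\[
\cl'(\Psi_z+w)[Z_i]=\cl'(U_i)[Z_i]+(\dot R_i,V+w')_2-(T(U_i,V+w'),Z_i)_2 .
\]
The middle term is $O(\rho^p+\varsigma^2)$ by \eqref{errors} and \eqref{integrals}.

For the last term, let $\varpi(t)=\min\{|U_i|^{p-2}t,\ |U_i|\,t^{p-2}\}$. This function of $t$ is increasing and subadditive, and $\varpi(t)\le(|U_i|t)^{(p-1)/2}$. By \eqref{P4},
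\[
|U_i|\,\big|T(U_i,V+w')-T(U_i,V)\big|\le C\big(\varpi(|V|)\,|w'|+\varpi(|\ka|)\,|\ka|+\varpi(|w|)\,|w|\big).
\]
By \eqref{integrals}, the functions $\varpi(|V|)$ and $\varpi(|\ka|)$ are $O(\rho^{p-1})$ in $L^q$, while $\|w'\|_p\le C\rho$. Also $\int\varpi(|w|)|w|\le\int|U_i|^{p-2}|w|^2\le C\varsigma^2$. Using \eqref{P3} and $|Z_i|\le C|U_i|$, we conclude that
\[
\cl'(\Psi_z+w)[Z_i]=\lm_i\pa_{\lm_i}\cl(U_i)-\sum_{l\ne i}(N(U_l),Z_i)_2+O(\rho^p+\varsigma^2).
\]
Now \eqref{F1} follows from \eqref{LUi} and Lemmas \ref{well} and \ref{interaction}.

Finally, the $\Xi_a$ do not depend on $\ka$. With $V'=\sum_iU_i+w$, formula \eqref{dF} gives
\[
\ka\cdot\pa_\ka F=(D\ka,\Psi_z+w)_2-(N(\ka+V'),\ka)_2 .
\]
The first term is $o(\rho^p)$. Since $|N(\ka+V')-N(\ka)|\le C(|V'|^{p-1}+|\ka|^{p-2}|V'|)$, the quantity $(N(\ka+V'),\ka)_2$ differs from $\|\ka\|_p^p$ by at most
\[
C\rho\big(\vr^{\frac{m-1}2}+\varsigma^{p-1}\big)+C\rho^{p-1}\big(\vr^{\frac{m-1}2}+\varsigma\big).
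\]
This is $o(\rho^p)$ by \eqref{orders}.
\end{proof}

\section{Existence of solutions}

We maximize over $P$ and minimize over $Y$. The maximizers need not be unique, so we use the following form of Wa\.zewski's retraction principle.

\begin{Lem}\label{minmax}
Let $P$ be a finite product of closed Euclidean balls and $Y$ a compact subset of a manifold. Let $F$ be $C^1$ near $P\times Y$, and put $c=\min_Y\max_PF$. Assume that
\begin{itemize}
\item[$(a)$] at every point of $\pa P\times Y$, the vector $-\nabla_PF$ points strictly out of each face of $P$ containing that point;
\item[$(b)$] $F>c$ at every point of $P\times\pa Y$ where $\nabla_PF=0$.
\end{itemize}
Then $F$ has a critical point in $\Omega=\{z\in P\times Y:F(z)\le c\}$.
\end{Lem}
\begin{proof}
Suppose not. At each point of $\Omega$ choose the vector $-\nabla_PF$ if the point lies on $\pa P\times Y$ or on $P\times\pa Y$, and the vector $-\nabla F$ otherwise. Extend these vectors to small neighborhoods and patch them with a partition of unity. We obtain a smooth vector field near $\Omega$ with three properties. Along it, $F$ decreases on $\Omega$ at a rate bounded below. It points strictly out of the faces of $P$. Its $Y$-component vanishes near $\Omega\cap(P\times\pa Y)$.

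Every trajectory starting in $\Omega$ therefore stays in $\Omega$ until it reaches $\pa P\times Y$. It does so in finite time, and by transversality this time depends continuously on the initial point. Choose $y_0\in Y$ with $P\times\{y_0\}\subset\Omega$. The $P$-component of the exit point then defines a retraction of $P$ onto $\pa P$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We apply Lemma \ref{minmax} to the reduced energy. Condition $(a)$ follows from \eqref{F1}, the choice of $s_\pm$, and \eqref{F2}.

For $y\in Y$ define
\[
\Gamma(y)=\sum_j\mu_j(\nu_j)+\eta\sum_iG_i\big|_{s_j=s_j^*(\nu_j)} .
\]
If $\pa_{s_j}F=0$ for all $j$ at a point of $P\times\{y\}$, then \eqref{F1} gives $s_j=s_j^*(\nu_j)+O(\eta)$. By \eqref{F0} and the bound on $\pa_{t_i}G_i$, at such a point
\begin{equation}\label{ridge}
F=2kE_m+\vr^4\big(\Gamma(y)+o(\eta)\big).
\end{equation}
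By $(a)$, this applies in particular to any maximum point of $F(\cdot,y)$. Hence
\[
c=2kE_m+\vr^4\big(\min_Y\Gamma+o(\eta)\big),\qquad\min_Y\Gamma=\mu_*+O(\eta).
\]

Now let $y\in\pa Y$. There are two cases. If $\mu_j(\nu_j)=2\mu_j^*$ for some $j$, then $\Gamma(y)\ge\min_Y\Gamma+\mu_j^*-O(\eta)$. If $|\zeta_i|=\Lambda$ for some $i$, replace $\zeta_i$ by $0$. This changes only the term $G_i$, so by Lemma \ref{well} it lowers $\Gamma$ by at least $c_0\eta$. In both cases $\Gamma(y)\ge\min_Y\Gamma+c_0\eta$ for small $\vr$, and $(b)$ follows from \eqref{ridge}.

We obtain a critical point $z$ with $F(z)\le c$. Formula \eqref{ridge} holds at $z$, so $F(z)=2kE_m+(\mu_*+o(1))\vr^4$. By Proposition \ref{reduction}, the spinor $\psi=\sum U_i+\ka+w_z$ solves \eqref{SY} for $g_\vr$. Since $\|\ka+w_z\|_p\to0$ and $\|U_i\|_p^p\to2mE_m$, it satisfies \eqref{conc}.

It remains to find $\mathcal O_\vr$. Fix $\vr$, and let $g'\in\mathscr M$ be $C^1$-close to $g_\vr$. After a conformal change, $g'$ has the same volume form as $g_\vr$. By \eqref{compare}, $D_{g'}$ is then close to $D$ in the norm of operators $X\to L^q$. Keep the same $\Psi_z$ and $\Xi_a$, and solve \eqref{projected} with $D_{g'}$ in place of $D$. By the implicit function theorem, $(w_z,c(z))$ changes by a uniformly small amount. By \eqref{dF}, the new reduced energy is $C^1$-close to $F$, and its critical points are still solutions. Conditions $(a)$ and $(b)$ are strict inequalities on compact sets, so they persist. If $\mathcal O_\vr$ is small enough, the asymptotic statements persist as well.
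\end{proof}

\section{Application: generic conformal classes}

Let $\mathcal S\subset\mathscr M$ be the set of metrics satisfying \eqref{strict}. It is $C^1$-open, because for a fixed test spinor the quotient in \eqref{BHL} is continuous in the metric. For a nonempty open set $O\subset M$, let $\mathcal P(O)\subset\mathscr M$ be the set of metrics with $\msa_\xi>0$ for some $\xi\in O$. This set is open in $\mathscr M$.

By Lemma \ref{det}, the smooth metrics for which $\msa_\xi$ is invertible at a given $\xi\in O$ are dense. For such a metric, $\msa_\xi$ either is positive definite or has a negative eigenvalue. By Corollary \ref{negative},
\begin{equation}\label{dense}
\text{the smooth metrics in }\mathcal S\cup\mathcal P(O)\text{ are dense in }\mathscr M .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Take the smooth metrics lying in $\mathcal S$ or in one of the neighborhoods $\mathcal O_\vr$ of Theorem \ref{main3}, for all choices of data. This set is $C^1$-open. It is $C^{2,\alpha}$-dense by \eqref{dense} and Theorem \ref{main3}. Each of its elements admits a nontrivial solution, by Ammann's theorem \cite{Am09} in the first case and by Theorem \ref{main3} in the second.
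\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix a countable basis of nonempty open subsets of $M$. For pairwise disjoint basic sets $\mathbf O=(O_1,\dots,O_k)$ and $n\in\mathbb N$, consider the metrics admitting a solution with
\[
2kE_m<\cl_g(\psi)<2kE_m+\frac1n,\qquad
\Big|\int_{O_j}|\psi|^p\,d\mathrm{vol}_g-4mE_m\Big|<\frac1n\quad(1\le j\le k).
\]
Let $\mathcal V(\mathbf O,n)$ be the interior in $\mathscr M$ of this set of metrics. By Theorem \ref{main3} and the density of smooth metrics, the closure of $\mathcal V(\mathbf O,n)$ contains the open set $\bigcap_j\mathcal P(O_j)$. Thus $\bigcap_j\mathcal P(O_j)\setminus\mathcal V(\mathbf O,n)$ is nowhere dense. By \eqref{dense}, the complement of $\mathcal S\cup\mathcal P(O)$ is also nowhere dense, for each basic set $O$. Remove these countably many sets from $\mathscr M$, and let $g$ belong to the residual set that remains.

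Let $\xi_1,\dots,\xi_k$ be distinct points. Suppose that either $\msa_{\xi_j}>0$ for all $j$, or $g\notin\mathcal S$. In both cases $g\in\mathcal P(O_j)$ for every basic set $O_j\ni\xi_j$. Hence $g\in\mathcal V(\mathbf O,n)$ for all $n$ and all pairwise disjoint basic neighborhoods $O_j$ of the $\xi_j$.

Let the $O_j$ shrink to $\xi_j$ as $n\to\infty$. The corresponding solutions have total mass $\|\psi_n\|_p^p=2m\cl_g(\psi_n)\to4kmE_m$, so they satisfy \eqref{conc}. Their energies exceed $2kE_m$ and converge to it, so they decrease strictly along a subsequence. This proves both $(1)$ and $(2)$.
\end{proof}

\end{document}
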